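\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\wc}{\mathbf{wc}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\kb}{\bar{k}_0}
\newcommand{\tk}{\tilde{\kappa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Finiteness of algebraic hulls]{Weakly commensurable Zariski-dense subgroups, generic tori, and the finiteness of algebraic hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalue rigidity conjecture predicts that the finitely generated Zariski-dense subgroups weakly commensurable to a given one have only finitely many algebraic hulls over their common trace field. We prove it unconditionally, for absolutely simple groups $G$ of all types, when the trace field has transcendence degree at least $2\dim G+2$. In this range we obtain more than was conjectured. The number of hulls is bounded in terms of the type alone, and any two hulls have the same isogeny classes of maximal tori over every extension of the trace field. In particular, hulls of type $\textsf{B}_{\ell}$ or $\textsf{G}_2$ are isomorphic. The proof does not use the Finiteness Conjecture for forms with good reduction. We give an application to length-commensurable hyperbolic manifolds.
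\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G_1$ and $G_2$ be absolutely simple adjoint algebraic groups over a field of characteristic zero. Two semisimple elements of these groups are {\it weakly commensurable} if the multiplicative groups generated by their eigenvalues intersect nontrivially. Zariski-dense subgroups $\Gamma_1$ of $G_1$ and $\Gamma_2$ of $G_2$ are weakly commensurable if each semisimple element of infinite order in either one is weakly commensurable to such an element in the other. Prasad and Rapinchuk \cite{PR-WC} introduced this relation to study the lengths of closed geodesics on locally symmetric spaces. The basic question is how much it remembers about the ambient groups.

The {\it trace field} of a Zariski-dense subgroup $\Gamma$ is generated by the traces $\mathrm{tr}(\mathrm{Ad}\:\gamma)$, $\gamma\in\Gamma$. Vinberg \cite{Vinberg} showed that the ambient adjoint group has a canonical form over this field whose rational points contain $\Gamma$. This form is the {\it algebraic hull} of $\Gamma$. Finitely generated weakly commensurable subgroups have the same trace field, and their hulls have the same type, except that $\textsf{B}_{\ell}$ and $\textsf{C}_{\ell}$ may be interchanged \cite{PR-WC}. It remains to compare the hulls as groups over the trace field.

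So let $G_1$ be defined over $k$, and let $\Gamma_1\subset G_1(k)$ be a finitely generated Zariski-dense subgroup with trace field $k$. Denote by $\wc(\Gamma_1)$ the set of $k$-isomorphism classes of absolutely simple adjoint $k$-groups $G_2$ for which $G_2(k)$ contains a finitely generated Zariski-dense subgroup weakly commensurable to $\Gamma_1$. The central conjecture of ``eigenvalue rigidity'' asserts that {\it $\wc(\Gamma_1)$ is finite} (see \cite{PR-Appl}, \cite[Conjecture 6.1]{R-ICM}, \cite[Conjecture 9.6]{RR-survey}, \cite[Conjecture 10.1]{CRR}).

Chernousov, Rapinchuk and Rapinchuk \cite[Theorem 1.8]{CRR} proved that the members of $\wc(\Gamma_1)$ have good reduction outside a fixed finite subset of any divisorial set of places of $k$. This reduces the problem to their Finiteness Conjecture for forms with good reduction, and settles it over number fields and for inner forms of type $\textsf{A}_{\ell}$. For the other types, the Finiteness Conjecture is known only for certain groups over special fields, such as 2-dimensional global fields (cf. \cite{CRR-Spinor}, \cite{RR-survey}, and the recent paper \cite{IR}). Already for type $\textsf{G}_2$, the general case runs into the open problem of finiteness of unramified cohomology in degree three. We take a different route, which works for all types and for all but finitely many values of the transcendence degree.

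\begin{thm}\label{T:finite}
Let $G_1$ be an absolutely simple adjoint algebraic group over a field $k$ of characteristic zero, and let $\Gamma_1\subset G_1(k)$ be a finitely generated Zariski-dense subgroup with trace field $k$. Assume that
\begin{equation}\label{E:trdeg}
\mathrm{tr.deg}_{\Q}\: k\ \geq\ 2\dim G_1+2.
\end{equation}
Then $\wc(\Gamma_1)$ is finite, and its size is bounded by a constant that depends only on the Killing--Cartan type of $G_1$.
\end{thm}

Nothing is assumed about $k$ beyond (\ref{E:trdeg}), and $G_1$ may be anisotropic. In the character variety of any finitely generated group, the Zariski-dense representations that violate (\ref{E:trdeg}) lie in countably many subvarieties of dimension at most $2\dim G_1+1$.

A uniform bound requires some hypothesis on $k$, since over number fields $\wc(\Gamma_1)$ can be arbitrarily large for a fixed type (cf. \cite[\S 9]{PR-WC}). Finiteness itself is expected without any hypothesis, and we do not prove it in that generality: our method gives nothing new in transcendence degrees from $1$ to $2\dim G_1+1$. Nor does it address the Finiteness Conjecture.

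The proof shows that the hulls are very closely related. Recall that Merkurjev's {\it motivic genus} $\mathbf{gen}_m(G_1)$ consists of the inner forms of $G_1$ that have the same isomorphism classes of maximal tori as $G_1$ over every extension of $k$ (cf. \cite[\S 8.4]{CRR}).

\begin{thm}\label{T:tori}
Under the assumptions of Theorem \ref{T:finite}, let $G_2\in\wc(\Gamma_1)$. Then for \emph{every} field extension $L/k$, the groups $G_1\times_k L$ and $G_2\times_k L$ have the same isogeny classes of maximal $L$-tori. If $G_1$ is of type $\textsf{A}$, $\textsf{D}$ or $\textsf{E}$, then $G_2\in\mathbf{gen}_m(G_1)$.
\end{thm}

For several types, this leads to an explicit description of the hulls.

\begin{cor}\label{C:unique}
Under the assumptions of Theorem \ref{T:finite}:

\noindent {\rm (1)} $\wc(\Gamma_1)$ contains at most one class of type $\textsf{B}_{\ell}$, and it reduces to the class of $G_1$ if $G_1$ is of type $\textsf{A}_1$, $\textsf{B}_2$ or $\textsf{G}_2$;

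\noindent {\rm (2)} if $G_1=\mathrm{PGL}_{1,A}$ for a central simple algebra $A$, then every member of $\wc(\Gamma_1)$ is of the form $\mathrm{PGL}_{1,B}$, where $[A]$ and $[B]$ generate the same subgroup of $\Br(k)$.
\end{cor}

Next, we give a geometric application. Let $L(M)$ be the set of lengths of closed geodesics on a Riemannian manifold $M$. Two manifolds are {\it length-commensurable} if the sets $\Q\cdot L(M)$ agree.

\begin{cor}\label{C:hyp}
Let $M_i=\Gamma_i\backslash\mathbb{H}^n$ $(i\in I)$ be length-commensurable orientable hyperbolic manifolds of dimension $n\geq 2$, $n\neq 3$, with each $\Gamma_i$ finitely generated and Zariski-dense in $\mathrm{PSO}(n,1)$. Assume that for some $i$, the numbers $e^{\lambda}$, $\lambda\in L(M_i)$, generate a field of transcendence degree at least $n(n+1)+2$. Then the number of isomorphism classes of algebraic hulls of the $\Gamma_i$ is bounded in terms of $n$. If $n$ is even, all these hulls are isomorphic.
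\end{cor}

Here is the idea of the argument. Let $G$ be the simply connected cover of $G_1$. Condition (\ref{E:trdeg}) allows us to descend $G$ to a subfield $k_0$ and to write $k=k_0(X)$ with $\dim X\geq\dim G+2$. Elements of $G(k)$ then become rational maps $X\to G$. By counting points over finite fields, we find one element $\gamma$ lying over $\Gamma_1$ for which this map is dominant and the relevant fibers have the same units and line bundles as $X$ (\S\ref{S:morphisms}). Any $G_2\in\wc(\Gamma_1)$ is described by a torsor under a torus isogenous to the centralizer of $\gamma$. By the choice of $\gamma$, this torsor spreads from the graph of $\gamma$ to an open subset of $X\times G$. Thus $G_2$ becomes a member of a family of groups parametrized by an open subset of $G$. We show that the family has good reduction along all divisors of $G$ (\S\ref{S:tori}). The delicate divisors are those on which a root takes a value that is a root of unity. Finally, such a family is constant on $R$-equivalence classes (\S\ref{S:GR}), and so $G_2$ contains the tori attached to all members of the class of $\gamma$.

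\vskip3mm

\noindent {\bf Notations and conventions.} All fields have characteristic zero, except for the finite fields in \S\ref{S:morphisms}.2. Cohomology and fundamental groups of schemes are \'etale unless stated otherwise, and a subscript denotes base change. We write $X(S)$ and $X_*(S)$ for the character and cocharacter groups of a torus $S$. A prime divisor on a smooth variety is identified with the corresponding valuation $v$ of the function field $K$, and $K_v$, $\cO_v$ denote the completion and its valuation ring. A reductive $K$-group has {\it good reduction} at $v$ if it extends to a reductive group scheme over $\cO_v$.

The reduction is unique up to isomorphism \cite[Proposition 2.5]{CRR}. Applying this along a flag of subvarieties, one sees that two semisimple group schemes over a smooth variety with isomorphic generic fibers have isomorphic fibers at every rational point. We refer to this fact as {\it specialization}. A regular semisimple element of infinite order is {\it $K$-generic} if the image of the absolute Galois group of $K$ in the automorphism group of the character lattice of its connected centralizer contains the Weyl group.

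\section{Good reduction and $R$-equivalence}\label{S:GR}

\noindent {\bf \ref{S:GR}.1. An invariant attached to a maximal torus.} We use Bruhat--Tits theory as presented in \cite{KP} and \cite{Tits-Corv}. Let $K$ be a complete discretely valued field with valuation ring $\cO$, uniformizer $\varpi$, and residue field $\kappa$ of characteristic zero, and set $\Sigma=\Ga(K^{\ur}/K)$. Let $H$ be an adjoint semisimple $K$-group with a maximal $K$-torus $S$, and put $\Lambda=X_*(S)$.

Call a set of roots $\Psi\subset\Phi(H,S)$ {\it small} if it is empty or of the form $\{\pm\alpha\}$, it is Galois-stable, and the inertia group acts on $\Lambda$ through the Weyl group of $\Psi$. For such $\Psi$, let $M$ be the reductive $K$-subgroup containing $S$ with root system $\Psi$, and set
$$
A=\Lambda/\Z\Psi^{\vee}.
$$
Since $K^{\ur}$ has cohomological dimension one, $M$ and $H$ split over $K^{\ur}$, and there $M$ is a Levi subgroup of $H$. The reductive $\cO$-models of $H$ correspond to the $\Sigma$-fixed special points in the building of $H$ over $K^{\ur}$.

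Let $\mathscr{B}(M)$ be the union of the apartments of the maximal $K^{\ur}$-split tori of $M$. It is an affine space if $\Psi=\emptyset$. Otherwise it is, $\Sigma$-equivariantly, the product of the tree of the derived group $M'$ with an affine space. Let $\Omega$ be the set of special points in $\mathscr{B}(M)$, taken modulo the action of the $K^{\ur}$-points of the simply connected cover of $M'$. As $H$ is adjoint, the special points of an apartment form a torsor under the cocharacter lattice. Hence $\Omega$ is a torsor under $A$, on which $M(K^{\ur})$ acts through the Kottwitz homomorphism $M(K^{\ur})\to A$. We denote its class by
$$
\omega_{\Psi}(H,S)\in H^1(\kappa,A).
$$
This class is compatible with extensions of $K$ of ramification index one. With a suitable choice of sign, the Kottwitz homomorphism induces a map $\partial_{\Psi}\colon H^1(K,S)=H^1(\Sigma,S(K^{\ur}))\to H^1(\kappa,A)$ such that twisting by $\eta\in H^1(K,S)$ has the effect
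\begin{equation}\label{E:twist}
\omega_{\Psi}({}_{\eta}H,S)=\omega_{\Psi}(H,S)+\partial_{\Psi}(\eta).
\end{equation}

We will also need $\partial_{\Psi}$ in families. For a smooth $\cO$-scheme $\mathscr{X}$, there is a homomorphism
\begin{equation}\label{E:family}
\partial_{\Psi}\colon H^1(\mathscr{X}_K,S)\longrightarrow H^1(\mathscr{X}_{\kappa},A)
\end{equation}
that is functorial in $\mathscr{X}$ and gives the previous map at the generic points of $\mathscr{X}_{\kappa}$. To define it, let $j\colon\mathscr{X}_K\to\mathscr{X}$ and $i\colon\mathscr{X}_{\kappa}\to\mathscr{X}$ be the inclusions, and let $I$ be the image of inertia in $\mathrm{GL}(\Lambda)$. For a strict henselization $R$ of $\mathscr{X}$ at a point of $\mathscr{X}_{\kappa}$, set $R'=R[\varpi^{\pm 1/|I|}]$. Then $\Pic\:R'=0$, and the $I$-module $R'^{\times}$ is cohomologically trivial. It follows that $R^1j_*S=0$, and that the stalk of $j_*S$ is
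$$
(\Lambda\otimes R'^{\times})^I\simeq(\Lambda\otimes R'^{\times})_I.
$$
The valuation maps this group to $\Lambda_I$, hence to $A$. The resulting morphism $j_*S\to i_*A$ induces (\ref{E:family}).

For $\Psi=\emptyset$, this is the usual residue map. If $S$ is a torus over a smooth variety $Y$ with function field $F$, then tensoring the divisor sequence with $\Lambda$ gives the exact sequence
\begin{equation}\label{E:purity}
H^1(Y,S)\longrightarrow H^1(F,S)\stackrel{\partial_{\emptyset}}{\longrightarrow}\bigoplus_{y\in Y^{(1)}}H^1(\kappa(y),\Lambda).
\end{equation}

\vskip1mm

\noindent {\bf \ref{S:GR}.2. A criterion for good reduction.} We say that the pair $(H,S)$ {\it satisfies $(*_{\Psi})$} if $\Psi$ is small, $\omega_{\Psi}(H,S)=0$, and $M'$ is $K$-split. The last requirement is vacuous for $\Psi=\emptyset$.

\begin{lemma}\label{L:local}
{\rm (1)} If $(H,S)$ satisfies $(*_{\Psi})$ for some $\Psi$, then $H$ has good reduction.

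\noindent {\rm (2)} Let $\mathscr{H}$ be a reductive $\cO$-model of $H$, and let $s\in S(K)\cap\mathscr{H}(\cO)$ be a regular element. Let $\Psi$ be the set of roots $\alpha$ for which $\alpha(s)$ reduces to $1$. If $|\Psi|\leq 2$, then $(H,S)$ satisfies $(*_{\Psi})$ or $(*_{\emptyset})$.
\end{lemma}

\begin{proof}
(1): We need a $\Sigma$-fixed special point, and for $\Psi=\emptyset$ one is given. Otherwise, a fixed element of $\Omega$ has the form $\mathscr{V}\times\{e\}$, where $\mathscr{V}$ is one of the two classes of vertices of the tree and $e$ is $\Sigma$-fixed. Since $M'$ is split, $\Sigma$ fixes vertices in both classes.

(2): After choosing a coefficient field, we have $\mathscr{H}\simeq\underline{H}\times_{\kappa}\cO$, where $\underline{H}$ is the reduction. Let $\bar{s}$ be the reduction of $s$, and let $\underline{M}$ be the connected centralizer of its semisimple part. The conjugation map $\underline{H}\times\underline{M}\to\underline{H}$ is smooth at $(1,\bar{s})$. By Hensel's Lemma, we may therefore adjust the isomorphism so that $s\in\underline{M}(\cO)$. Then $\underline{M}_K$ contains $S$ and has root system $\Psi$. Thus $\Psi$ is small, $M=\underline{M}_K$, and the point $x$ corresponding to $\mathscr{H}$ lies in $\mathscr{B}(M)$. In particular, $\omega_{\Psi}(H,S)=0$, and we are done if $M'$ is split.

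Otherwise, $M'$ is associated with an unramified quaternion division algebra. All quadratic subfields of such an algebra are unramified, so $S$ splits over $K^{\ur}$. As $M'$ is anisotropic, $\Sigma$ has just one fixed point in the tree. This point lies in the $\Sigma$-stable apartment of $S\cap M'$, and it is the projection of $x$. Hence $x$ lies in the apartment of $S$, which gives $(*_{\emptyset})$.
\end{proof}

\noindent {\bf \ref{S:GR}.3. Families parametrized by a simply connected group.} Let $G$ be an absolutely almost simple simply connected group over a field $L$. Write $RG(L)$ for the normal subgroup of $G(L)$ formed by the elements $p(1)$, where $p\in G(L(s))$ is defined at $0$ and $1$, and $p(0)=1$.

Let $N$ be the order of the automorphism group of the root system of $G$. Then {\it $RG(L)$ contains the $N$th power of every semisimple element of $G(L)$}. Indeed, the splitting field $L'$ of a maximal torus $S$ has degree dividing $N$. So $N$th powers in $S(L)$ are images of $L$-points under the norm map $\mathrm{R}_{L'/L}(S_{L'})\to S$, whose source is open in an affine space.

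The next statement is closely related to the $\mathbb{A}^1$-invariance results of \cite{EKW} and \cite{BHS}. We give a direct proof.

\begin{prop}\label{P:constant}
Let $G$ be an absolutely almost simple simply connected group over a field $k$, and let $\mathscr{H}$ be an adjoint semisimple group scheme over a dense open subset $U\subset G$. Assume that the generic fiber of $\mathscr{H}$ is an inner form of a group defined over $k$ and has good reduction at all prime divisors of $G$. Then for every extension $L/k$, the fibers $\mathscr{H}_r$, $r\in U(L)\cap RG(L)$, are isomorphic over $L$.
\end{prop}

\begin{proof}
The hypotheses are preserved by extensions of $k$. Let $\bg\in G(L(G))$ be the generic point. We claim that for any $p\in G(L(s))$ defined at $0$ and $1$,
\begin{equation}\label{E:path}
\mathscr{H}_{\bg p(0)}\simeq\mathscr{H}_{\bg p(1)}\quad\text{over }L(G).
\end{equation}
This gives $\mathscr{H}_{\bg r}\simeq\mathscr{H}_{\bg}\simeq\mathscr{H}_{\bg r'}$ for $r,r'\in U(L)\cap RG(L)$, and the proposition follows by specialization at $\bg=1$.

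To prove (\ref{E:path}), it suffices to show that the group $\mathscr{H}_{\bg p}$ over $L(G)(s)$ has good reduction at all closed points of $\mathbb{A}^1_{L(G)}$. Indeed, it then comes from $L(G)$ by the theorem of Raghunathan--Ramanathan \cite{RagRam}, in the form given in \cite[Proposition 7.3]{CRR}. (The splitting hypothesis made there holds in characteristic zero by Steinberg's theorem.) The map $(g,s)\mapsto gp(s)$ is flat where it is defined, so it takes points of codimension one to points of codimension at most one. Thus we have good reduction away from the poles of $p$. In particular, (\ref{E:path}) holds, over any $L$, when $p\in G(L[s])$.

Now consider a pole of $p$, with residue field $L'$ and local parameter $t$, and put $L_1=L'(\!(t)\!)$. By the Iwasawa decomposition, $G(L_1)=G(L'[\![t]\!])\,S(L_1)\,U_0(L_1)$, where $S$ is a maximal $L'$-split torus and $U_0$ is the unipotent radical of a minimal parabolic $L'$-subgroup containing $S$. Moreover, $S$ lies in a split simply connected semisimple subgroup \cite[\S 4]{BT}, so the elements of $S(L_1)$ are products of unipotent elements. Consequently,
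$$
p=p_0\exp(n_1)\cdots\exp(n_d),\quad\text{with } p_0\in G(L'[\![t]\!])\text{ and } n_i\in\mathrm{Lie}(G)(L_1)\text{ nilpotent}.
$$
Applying the case already established to the polynomial path $z\mapsto p_0\prod_i\exp(zn_i)$ over $L_1$, we get $\mathscr{H}_{\bg p}\simeq\mathscr{H}_{\bg p_0}$ over $L_1(G)\subset L'(G)(\!(t)\!)$. The second group has good reduction, because $\bg p_0\in U(L'(G)[\![t]\!])$.
\end{proof}

\section{Dominant morphisms to a simple group}\label{S:morphisms}

In this section, $k_0\subset\C$ is a finitely generated field with algebraic closure $\kb\subset\C$. We let $G$ be an absolutely almost simple simply connected $k_0$-group, and $X$ a smooth geometrically integral affine $k_0$-variety. Recall that $\kb[G]$ is factorial and that $G(\C)$ is $2$-connected. In particular, $\Br(G_{\kb})=0$.

\vskip1mm

\noindent {\bf \ref{S:morphisms}.1. Admissible morphisms.} Set $E=k_0(G)$, and let $T$ be the centralizer of the generic point $\bg\in G(E)$. Over $\kb$, fix a Borel subgroup $B$ with maximal torus $T_0$, and consider the Grothendieck--Springer variety $\widetilde{G}=G\times^BB$ with its natural maps
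$$
\pi\colon\widetilde{G}\to G\quad\text{and}\quad\tau\colon\widetilde{G}\to T_0.
$$
The map $\tau$ is smooth, while $\pi$ is proper and is finite outside a subset of codimension $\geq 2$ in $G$. The field $\kb(\widetilde{G})$ is the splitting field of $T$ over $\kb E$. It is Galois over $E$, and over it $(T,\bg)$ is identified with $(T_0,\tau)$.

For a primitive character $\chi$ of $T_0$ proportional to a root and for $c\in\C^{\times}$, let $Z_{\chi,c}\subset\widetilde{G}$ be the divisor $\chi\circ\tau=c$. It is a smooth irreducible rational variety, and $\pi(Z_{\chi,c})$ is a conjugation-invariant prime divisor. A prime divisor of the $k_0$-variety $G$ will be called {\it cyclotomic} if it is the image of some $Z_{\chi,\zeta}$ with $\zeta$ a root of unity. Let $\mathscr{Z}$ be the collection consisting of $\widetilde{G}$ and all these $Z_{\chi,\zeta}$.

We call a $k_0$-morphism $f\colon X\to G$ {\it admissible} if it has the following properties.

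\begin{itemize}
\item[(A1)] The fibers of $f$ over all points of codimension $\leq 1$ are geometrically integral, and the preimage of a closed subset of codimension $\geq 2$ has codimension $\geq 2$.

\item[(A2)] There is a dense open subset $V\subset G_{\kb}$ such that $\mathscr{Y}=f^{-1}(V)$ is the complement of a relative simple normal crossings divisor in a smooth projective family $\overline{\mathscr{Y}}\to V$, whose monodromy on $H^1$ of the fibers is trivial.

\item[(A3)] For each $Z\in\mathscr{Z}$, the open subset $Z\cap\pi^{-1}(V)$ is nonempty and its fundamental group maps onto that of $V$.
\end{itemize}

We will use a lemma of Nori \cite[Lemma 1.5]{Nori}: {\it if $Y_1\to Y_2$ is a dominant morphism of smooth connected complex varieties with connected general fiber $F$, and all fibers outside a subset of codimension $\geq 2$ have a smooth point, then the sequence of topological fundamental groups $\pi_1(F)\to\pi_1(Y_1)\to\pi_1(Y_2)\to 1$ is exact.}

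\vskip1mm

\noindent {\bf \ref{S:morphisms}.2. Existence of admissible morphisms.} Let $\overline{G}$ be the adjoint group of $G$.

\begin{prop}\label{P:exist}
Assume that $\dim X\geq\dim G+2$. Let $g_1,\ldots,g_s\colon X\to G$ be $k_0$-morphisms such that the induced map $X\to\overline{G}^s$ is quasi-finite, and extend this list periodically by $g_{i+s}=g_i$. Let $\Delta\subset G(k_0)$ be a Zariski-dense subset, and set $m=2s\dim X$. Then there exist $\delta_1,\ldots,\delta_m\in\Delta$ for which the morphism $\delta_1g_1\delta_2g_2\cdots\delta_mg_m$ is admissible.
\end{prop}

The proof combines character estimates with the Lang--Weil bound, a method familiar from the study of word maps (cf. \cite{LST}). Mixing properties of interleaved products of this shape were investigated by Gowers and Viola \cite{GV}.

\begin{proof}
Put $n=\dim X$ and $e=n-\dim G\geq 2$. Over $\kb$, consider the morphism
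$$
F\colon X\times G^{m-1}\longrightarrow \mathscr{S}:=G\times G^{m-1},
$$
$$
(x,\delta_2,\ldots,\delta_m)\longmapsto\bigl(g_1(x)\delta_2g_2(x)\cdots\delta_mg_m(x),\ \delta_2,\ldots,\delta_m\bigr).
$$
In Steps 1--3 we spread out the data under consideration over a finitely generated ring, reduce at a sufficiently general closed point, and let $\F_q$ run through the finite extensions of the residue field. Such a reduction preserves dimensions, numbers of geometric components, and the rank of the geometric monodromy invariants in Step 3. Implied constants are independent of $q$.

\vskip1mm

\noindent {\sc Step 1.} {\it The variance of the size of a fiber.} For $\delta=(\delta_1,\ldots,\delta_m)\in G(\F_q)^m$, let $f_{\delta}=\delta_1g_1\cdots\delta_mg_m$, and let $\nu(\delta)$ be the number of $x\in X(\F_q)$ with $f_{\delta}(x)=1$. This is the number of $\F_q$-points in the fiber of $F$ over $(\delta_1^{-1},\delta_2,\ldots,\delta_m)$. We have
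$$
\nu(\delta)=\frac{1}{|G(\F_q)|}\sum_x\sum_{\rho}\rho(1)\,\rho(f_{\delta}(x)),
$$
where $\rho$ runs through the irreducible characters of $G(\F_q)$. The trivial character contributes the mean value of $\nu$, which is $q^e(1+o(1))$. Averaging over $\delta_1$ and then over $\delta_m,\ldots,\delta_2$, we obtain from Schur orthogonality that
$$
\mathrm{Var}(\nu)=\frac{1}{|G(\F_q)|^2}\sum_{x,x'}\sum_{\rho\neq 1}\rho(1)^2\prod_{i=1}^m\frac{\rho(g_i(x)g_i(x')^{-1})}{\rho(1)}.
$$
By Gluck's theorem \cite{Gluck}, for large $q$ we have $|\rho(z)|/\rho(1)=O(q^{-1/2})$ whenever $\rho\neq 1$ and $z$ is noncentral. There are $O(q^n)$ pairs $(x,x')$ for which all $g_i(x)g_i(x')^{-1}$ are central. For any other pair, at least $2n$ of these elements are noncentral, so the product is $O(q^{-n})$. Since $\sum\rho(1)^2=|G(\F_q)|$, we get
\begin{equation}\label{E:var}
\mathrm{Var}(\nu)=O(q^e).
\end{equation}

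\noindent {\sc Step 2.} {\it The fibers of $F$.} Let $D\subset\mathscr{S}$ be an irreducible subvariety of codimension $j$. Suppose that the geometric generic fiber of $F$ over $D$ has dimension $e'$ and has $b$ components of this dimension; if it is empty, put $e'=e$ and $b=0$. Apply the Lang--Weil bound to a finite cover of $D$ over which these components are defined. We see that $\gg q^{\dim D}$ fibers have $q^{e'}(b+o(1))$ points. So if $(e',b)\neq(e,1)$, then $\mathrm{Var}(\nu)\gg q^{2\max(e,e')-j}$, and (\ref{E:var}) yields
$$
j\geq 2\max(e,e')-e.
$$
This is impossible for $j\leq 1$. It is also impossible for $j\geq 2$ and $e'=e+j-1$. Thus $F$ is dominant, its fibers over points of codimension $\leq 1$ are geometrically irreducible of dimension $e$, and no divisor is mapped into a subset of codimension $\geq 2$.

Let $D=\{\phi=0\}$ be a prime divisor of $\mathscr{S}$. We now know that $F^*D=\mu D'$ for a prime divisor $D'$. Then $\phi^{1/\mu}$ defines an \'etale cover of $X\times G^{m-1}$. As $G$ is simply connected, $\phi^{1/\mu}$ is a rational function on $X'\times G^{m-1}$ for some connected finite \'etale cover $X'\to X_{\kb}$. The preceding argument applies equally to $X'$, so $\kb(\mathscr{S})$ is algebraically closed in $\kb(X'\times G^{m-1})$. Hence $\mu=1$. It follows that all fibers of $F$ outside a closed subset of codimension $\geq 2$ are geometrically integral of dimension $e$.

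\vskip1mm

\noindent {\sc Step 3.} {\it Monodromy.} By resolution of singularities, over a dense open $\mathscr{S}_0\subset\mathscr{S}$ the morphism $F$ has a smooth projective compactification $\overline{F}$ with relative simple normal crossings boundary. After reduction, the lisse sheaf $R^1\overline{F}_*\overline{\Q}_l$ is pure of weight one and geometrically semisimple \cite{Weil2}. Let $\mathscr{F}$ be its quotient by the geometric invariants, and let $a(y)$ be the trace of Frobenius on $\mathscr{F}$ at $y\in\mathscr{S}_0(\F_q)$. By the trace formula and Poincar\'e duality,
$$
|F^{-1}(y)(\F_q)|=q^e-q^{e-1}(c_q+a(y))+O(q^{e-1}),
$$
where $c_q$ does not depend on $y$.

Suppose that $\mathscr{F}\neq 0$. Since $\mathscr{F}$ has no geometric coinvariants, Deligne's bounds show that the mean of $a$ is $O(1)$. They also show that the mean of $|a|^2$ is $q(\theta_q+o(1))$, where $\theta_q$ is the trace of Frobenius on the geometric coinvariants of $\mathscr{F}\otimes\mathscr{F}^{\vee}$. This space is nonzero and the Frobenius eigenvalues on it have absolute value one, so $\mathrm{Re}\:\theta_q\geq 1/2$ for infinitely many $q$. For these $q$ we get $\mathrm{Var}(\nu)\gg q^{2e-1}$, which contradicts (\ref{E:var}) because $e\geq 2$. Thus the monodromy on $H^1$ is trivial.

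By Steps 2 and 3, the morphism $f'=g_1\delta_2g_2\cdots\delta_mg_m$ satisfies (A1) and (A2) for all $(\delta_2,\ldots,\delta_m)$ in a dense open subset of $G^{m-1}$. Fix such a tuple in $\Delta^{m-1}$, and let $V$ be the corresponding open set.

\vskip1mm

\noindent {\sc Step 4.} {\it The choice of $\delta_1$.} Any translate $\delta f'$ satisfies (A1) and (A2), with $\delta V$ in place of $V$. Call a pair $(\delta,c)\in G(\C)\times\C^{\times}$ {\it good} for $\chi$ if the condition in (A3) holds for $Z_{\chi,c}$ and $\delta V$. The condition for $\widetilde{G}$ follows from that for any $Z_{\chi,c}$. So we must find $\delta\in\Delta$ such that $(\delta,\zeta)$ is good for all $\chi$ and all roots of unity $\zeta$.

Consider the smooth morphisms
$$
V\times Z_{\chi,c}\to G,\ \ (y,z)\mapsto\pi(z)y^{-1},
$$
$$
V\times\widetilde{G}\to G\times\mathbb{G}_m,\ \ (y,z)\mapsto(\pi(z)y^{-1},\chi(\tau(z))).
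$$
Their fibers are the varieties $Z_{\chi,c}\cap\pi^{-1}(\delta V)$. Such a fiber is irreducible unless it is empty, and in that case $\delta^{-1}\pi(Z_{\chi,c})$ is a component of $G\setminus V$. For fixed $c$, this happens for only finitely many $\delta$, because the stabilizer of $\pi(Z_{\chi,c})$ under left translations is a proper closed normal subgroup of $G$. Thus Nori's lemma applies to both morphisms.

Since $G$ is simply connected, the first morphism shows that for each fixed $c$, the pair $(\delta,c)$ is good for all $\delta$ in a dense open set. The second shows that the pairs that are not good lie in a proper closed subset of $G\times\mathbb{G}_m$. The set of such pairs is stable under $\mathrm{Aut}(\C/k_1)$, where $k_1$ is a finite extension of $k_0$ over which $B$, $T_0$ and $V$ are defined. So it lies in the zero set of a nonzero polynomial $P\in k_1[G][c]$.

Only finitely many roots of unity have degree at most $\deg_cP$ over the finitely generated field $k_1$. If $\delta\in\Delta$ and $P(\delta,\cdot)\neq 0$, then $(\delta,\zeta)$ is good for all the other roots of unity. We are left with finitely many dense open conditions on $\delta$, and these can be met in $\Delta$.
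\end{proof}

\noindent {\bf \ref{S:morphisms}.3. Comparing $X$ with the fibers.} If $\kappa$ is the residue field of a point of $G$, we write $Y_{\kappa}$ for the fiber of $f$ over that point, and regard it as a closed subscheme of $X_{\kappa}=X\times_{k_0}\kappa$.

\begin{prop}\label{P:compare}
Let $f$ be admissible and let $Z\in\mathscr{Z}$. Let $\kappa$ be the residue field of the $k_0$-variety $G$ at the image of the generic point of $Z$, and set $\tk=\kb(Z)$. Then

\noindent {\rm (1)} $H^1(X_{\kappa},S)\to H^1(Y_{\kappa},S)$ is bijective for every $\kappa$-torus $S$ split by $\tk$;

\noindent {\rm (2)} $\Br(X_{\kappa})\to\Br(Y_{\kappa})$ is injective on the classes that vanish on $X_{\tk}$;

\noindent {\rm (3)} $\pi_1(Y_{\kappa})\to\pi_1(X_{\kappa})$ is surjective.
\end{prop}

\begin{proof}
Assertion (3) follows from Nori's lemma applied to $f$, which is a topological fibration over $V$.

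The extension $\tk/\kappa$ is Galois, being a residue field extension of $\kb(\widetilde{G})/E$. Let $\Pi$ be its Galois group, and put $\Lambda=X_*(S)$. For $\mathscr{X}=X_{\kappa}$ or $Y_{\kappa}$, write $\mathscr{U}=\cO(\mathscr{X}_{\tk})^{\times}$ and $\mathscr{P}=\Pic\:\mathscr{X}_{\tk}$. The Hochschild--Serre spectral sequence gives exact sequences
$$
0\to H^1(\Pi,\Lambda\otimes\mathscr{U})\to H^1(\mathscr{X},S)\to(\Lambda\otimes\mathscr{P})^{\Pi}\to H^2(\Pi,\Lambda\otimes\mathscr{U}),
$$
$$
\mathscr{P}^{\Pi}\to H^2(\Pi,\mathscr{U})\to\ker(\Br\:\mathscr{X}\to\Br\:\mathscr{X}_{\tk})\to H^1(\Pi,\mathscr{P}).
$$
So (1) and (2) will follow once we show that {\it the inclusion $Y_{\tk}\subset X_{\tk}$ induces isomorphisms on units and on Picard groups}. From now on we work over $\kb$. Let $\overline{Y}_{\tk}$ be the fiber of $\overline{\mathscr{Y}}\to V$ over $\tk$. The main point is that
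\begin{equation}\label{E:Pic}
\Pic\:\overline{\mathscr{Y}}\longrightarrow\Pic\:\overline{Y}_{\tk}\quad\text{is bijective.}
\end{equation}

Let $\mathbf{P}$ be the Picard scheme of $\overline{\mathscr{Y}}/V$. As $\Pic\:V=0$, there is an exact sequence
$$
0\to\Pic\:\overline{\mathscr{Y}}\to\mathbf{P}(V)\to\Br\:V\to\Br\:\overline{\mathscr{Y}}.
$$
By (A1), a class in the kernel of the last map has trivial residue along every prime divisor of $G$. It therefore lies in $\Br(G_{\kb})=0$. Hence $\Pic\:\overline{\mathscr{Y}}=\mathbf{P}(V)$.

By (A2) and the theorem of the fixed part \cite[\S 4.1]{Hodge2}, we have $\mathbf{P}^0=J\times V$ for an abelian variety $J$. Since $V$ and $Z$ are rational, all rational maps from them to $J$ are constant. A section of $\mathbf{P}$ that vanishes at one point belongs to $\mathbf{P}^0$, so it is zero. This proves the injectivity in (\ref{E:Pic}).

For the surjectivity, spread a line bundle $\mathscr{L}$ on $\overline{Y}_{\tk}$ over a dense open $Z^{\circ}\subset Z\cap\pi^{-1}(V)$. Its first Chern class on a complex fiber is invariant under the topological fundamental group of $Z^{\circ}$. By (A3), it is invariant under that of $V$ modulo every integer, and hence is invariant. By the global invariant cycle theorem \cite[4.1.1]{Hodge2} and the semisimplicity of polarizable Hodge structures, it is the restriction of a rational Hodge class on a smooth projective compactification of $\overline{\mathscr{Y}}$. The Lefschetz $(1,1)$-theorem then gives $d\geq 1$ and $\mathscr{M}\in\mathbf{P}(V)$ such that
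$$
d\mathscr{L}-\mathscr{M}\in\mathbf{P}^0(Z^{\circ})=J(\kb).
$$
(We can take $\mathscr{M}$ over $\kb$, since N\'eron--Severi groups do not change from $\kb$ to $\C$.) After modifying $\mathscr{M}$, we have $d\mathscr{L}=\mathscr{M}$ over $Z^{\circ}$. Multiplication by $d$ on $\mathbf{P}$ is finite and \'etale, so the preimage of $\mathscr{M}$ is a finite \'etale cover of $V$. By (A3), its section $\mathscr{L}$ over $Z^{\circ}$ comes from a section over $V$. This proves (\ref{E:Pic}).

Let $\mathscr{D}_i$ be the irreducible components of $\overline{\mathscr{Y}}\setminus\mathscr{Y}$. Applying (A3) to their Stein factorizations, we see that they remain irreducible over $\tk$. Now compare the exact sequence
$$
0\to\cO(\mathscr{Y})^{\times}/\cO(V)^{\times}\to\bigoplus_i\Z\mathscr{D}_i\to\Pic\:\overline{\mathscr{Y}}\to\Pic\:\mathscr{Y}\to 0
$$
with its analogue over $\tk$. In view of (\ref{E:Pic}), we obtain the second isomorphism in each of the chains
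$$
\cO(X)^{\times}/\kb^{\times}\simeq\cO(\mathscr{Y})^{\times}/\cO(V)^{\times}\simeq\cO(Y_{\tk})^{\times}/\tk^{\times},\qquad\Pic\:X\simeq\Pic\:\mathscr{Y}\simeq\Pic\:Y_{\tk}.
$$
The first isomorphisms hold because, by (A1), the prime divisors of $X$ outside $\mathscr{Y}$ are exactly the pullbacks of the prime divisors of $G$ outside $V$, and the latter are principal. Finally, the Picard group of $X$ and its group of units modulo constants are unchanged by the purely transcendental extension $\tk/\kb$.
\end{proof}

\section{Proof of Theorem \ref{T:tori}}\label{S:tori}

We keep the assumptions of Theorem \ref{T:finite}. Let $G$ be the simply connected cover of $G_1$, with Weyl group $W$, and let $N$ be as in \S\ref{S:GR}.3. Let $\Gamma\subset G(k)$ be the preimage of $\Gamma_1$. The cokernel of $G(k)\to G_1(k)$ is abelian of finite exponent, so the image of $\Gamma$ has finite index in $\Gamma_1$. Thus $\Gamma$ is finitely generated and Zariski-dense, has trace field $k$ (cf. \cite{Vinberg}), and is weakly commensurable to the same subgroups as $\Gamma_1$.

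\vskip1mm

\noindent {\bf \ref{S:tori}.1. The choice of an element.} By \cite[Theorem 3]{Tits-free}, $\Gamma$ contains a Zariski-dense subgroup $\Delta$ on two generators. The conjugation-invariant functions on $G\times G$ have transcendence degree $\dim G$, so the trace field of $\Delta$ has transcendence degree at most $\dim G$. Let $k_0$ be its algebraic closure in $k$. By Vinberg's theorem, $G$ descends to a $k_0$-group, still denoted by $G$, such that $\Delta\subset G(k_0)$. Write $k=k_0(X)$ with $X$ smooth, affine and geometrically integral, and with $\Gamma\subset G(k_0[X])$. By (\ref{E:trdeg}),
$$
\dim X\geq\dim G+2.
$$

Since $\Gamma$ is generated by its intersection with any dense open subset of $G$, it has generators $h_1,\ldots,h_s$ for which the elements $g_i=h_i^N$ are regular semisimple. The coordinates of the $h_i$ generate $k$, and the $h_i$ are determined up to finitely many possibilities by the images of the $g_i$ in $\overline{G}$. After shrinking $X$, the map $X\to\overline{G}^s$ given by the $g_i$ is therefore quasi-finite. Moreover, $g_i\in RG(k)$, and $\Delta\cap RG(k_0)$ is Zariski-dense. Proposition \ref{P:exist} now provides an element
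$$
\gamma\in\Gamma\cap RG(k)
$$
that defines an admissible morphism $f\colon X\to G$. Through $f$, we regard $k$ as a regular extension of $E=k_0(G)$. Then $\gamma$ is identified with $\bg$, and its centralizer with $T_k$. In particular, $\gamma$ is $k$-generic. All these choices depend only on $\Gamma_1$.

\vskip1mm

\noindent {\bf \ref{S:tori}.2. Integrality.} Let $G_2\in\wc(\Gamma_1)$, and let $\Gamma_2\subset G_2(k)$ be a finitely generated Zariski-dense subgroup weakly commensurable to $\Gamma$. We will use the following results of Prasad and Rapinchuk.

\begin{itemize}
\item[(PR1)] A finitely generated Zariski-dense subgroup defined over a finitely generated field $K$ contains $K$-generic elements. In fact, for some coset of a subgroup of finite index, all elements of infinite order in that coset are $K$-generic \cite{PR-Open}.

\item[(PR2)] The Weyl groups of $G$ and $G_2$ have the same order, and the two groups become inner forms of split groups over the same minimal extension of $k$ (see \cite[Theorem 3.8]{CRR}).

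\item[(PR3)] Suppose that $\sigma\in G(k)$ and $\sigma_2\in G_2(k)$ are weakly commensurable semisimple elements, lying in maximal $k$-tori $S$ and $S_2$, and that one of them is $k$-generic. Then there is a $k$-isogeny $S_2\to S$ that takes $\sigma_2^a$ to $\sigma^b$ for some $a,b\geq 1$. It identifies the lines spanned by the roots of the two groups \cite[Theorem 4.2]{PR-WC}.
\end{itemize}

The next lemma is a variant of \cite[Theorem 1.8]{CRR}, which gives good reduction of $G_2$. It is essential for us that the model can be chosen so as to contain $\Gamma_2$.

\begin{lemma}\label{L:integral}
For every prime divisor $v$ of $X$, there is a reductive $\cO_v$-model $\mathscr{G}_2$ of $G_2$ such that $\Gamma_2\subset\mathscr{G}_2(\cO_v)$.
\end{lemma}

\begin{proof}
Since $\Gamma\subset G(\cO_v)$, it follows from (PR3) that the eigenvalues of any $k$-generic element of $\Gamma_2$ are units at $v$. By (PR1), the function $\mathrm{tr}\circ\mathrm{Ad}$ is then integral on a coset $\sigma_0\Gamma_2'$ of a subgroup of finite index. By Burnside's theorem, $\mathrm{Ad}\:\Gamma_2'$ contains a basis $\{\mathrm{Ad}\:\sigma_i\}$ of $\mathrm{End}(\mathrm{Lie}\:G_2)$. The traces $\mathrm{tr}\:\mathrm{Ad}(\sigma_0\sigma_i\sigma)$ are integral for all $\sigma\in\Gamma_2'$, so $\Gamma_2$ is bounded in $G_2(k_v)$.

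Applying (PR3) to a generic element of $\Delta$, we see that $G_2$ splits over $\kb k$, hence over $k_v^{\ur}$. By the Bruhat--Tits fixed point theorem, $\Gamma_2$ and $\Ga(k_v^{\ur}/k_v)$ have a common fixed point $x$ in the building of $G_2$ over $k_v^{\ur}$. It suffices to show that $x$ is special.

Let $\underline{G}_x$ be the reductive quotient of the parahoric group scheme at $x$, and let $\kappa'$ be a finite extension of the residue field of $v$ that splits it. By (PR1), there is a $\kappa'$-generic $\sigma\in\Delta$. It is then also $k$-generic. Choose $\sigma_2\in\Gamma_2$ weakly commensurable to it, and let $S_2$ be a maximal $k$-torus containing $\sigma_2$. The values of the roots at $\sigma$ lie in $\kb$ and are not roots of unity. So by (PR3), the torus $S_2$ splits over $k_v^{\ur}$, and no root value of $\sigma_2$ reduces to $1$. The fixed point set of $\sigma_2$ is therefore the apartment of $S_2$ \cite[3.6.1]{Tits-Corv}.

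Thus $x$ lies in this apartment, and $S_2$ reduces to a maximal torus of $\underline{G}_x$. The absolute Galois group of $\kappa'$ acts on its characters through a group of order at least $|W|$. This group lies in the Weyl group of $\underline{G}_x$, as $\underline{G}_x$ splits over $\kappa'$. By (PR2), the Weyl group of $\underline{G}_x$ is the full Weyl group of $G_2$, which means that $x$ is special.
\end{proof}

\noindent {\bf \ref{S:tori}.3. Placing $G_2$ in a family.} Choose a semisimple element $\gamma_2\in\Gamma_2$ weakly commensurable to $\gamma$, and a maximal $k$-torus $T_2$ containing it. By (PR3), $T_2$ is isogenous to $T_k$. Since $k/E$ is regular, we have $T_2=T'_k$ for an $E$-torus $T'$ isogenous to $T$, and the root system $\Phi'\subset X(T')$ of $G_2$ is Galois-stable over $E$. Put $\Lambda=X_*(T')$.

The roots in $\Phi'$ lie on the same lines as those in $\Phi=\Phi(G,T)$, and both systems are $W$-stable. So $\Phi'$ is proportional to $\Phi$ or to its dual, and it spans $X(T')$. In particular, there are at most two possibilities for $(T',\Phi')$. If $\Phi$ is simply laced, then $T'$ is the image of $T$ in $\overline{G}$. Furthermore, (PR3) shows that for each $\alpha\in\Phi'$, if $\chi$ is the primitive character of $T$ on the same ray, then
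\begin{equation}\label{E:roots}
\alpha(\gamma_2)^a=\chi(\gamma)^b\quad\text{for some } a,b\geq 1.
\end{equation}
In particular, $\gamma_2$ is regular.

By the theorem of Gille \cite{Gille} and Raghunathan \cite{Rag} on the types of maximal tori in quasi-split groups, $T'$ embeds as a maximal torus with root system $\Phi'$ in a quasi-split adjoint $E$-group $H_0$. This group comes from $k_0$, because the Galois group over $\kb E$ acts through $W$. The automorphisms of $H_0$ that are trivial on $T'$ are given by $T'$ itself. So $(G_2,T_2)$ is the twist of $(H_0,T')_k$ by a class $\xi\in H^1(k,T')$.

Let $v$ be a prime divisor of the generic fiber $Y_E$. It is trivial on $E$, so $\omega_{\emptyset}(H_0,T')=0$ at $v$. For the same reason, (\ref{E:roots}) shows that no $\alpha(\gamma_2)$ reduces to $1$. Lemmas \ref{L:integral} and \ref{L:local}(2) then give $\omega_{\emptyset}(G_2,T_2)=0$. By (\ref{E:twist}), the class $\xi$ has trivial residue at $v$, so it extends to $Y_E$ by (\ref{E:purity}). According to Proposition \ref{P:compare}(1) with $Z=\widetilde{G}$, it is the restriction of a class
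$$
\eta\in H^1(X_E,T').
$$

The twist ${}_{\eta}H_0$ spreads out to an adjoint group scheme with maximal torus $T'$ over $X\times U$, where $U\subset G$ is a dense open $k_0$-subvariety consisting of regular semisimple elements. Let $\mathscr{H}$ be its restriction to $U_k$, and let $H$ be its generic fiber, which is a group over $k(G)$. The point $\gamma\in U(k)$ corresponds to the generic point of $Y_E\subset X_E$, so
\begin{equation}\label{E:fiber}
\mathscr{H}_{\gamma}\simeq G_2.
\end{equation}

\begin{prop}\label{P:good}
The group $H$ has good reduction at every prime divisor $u$ of $G_k$. Moreover, $(H,T')$ satisfies $(*_{\emptyset})$ at $u$ unless $u$ comes from a cyclotomic divisor of $G$.
\end{prop}

\begin{proof}
This is clear if $u$ meets $U_k$. So we may assume that $u=w_k$ for a prime divisor $w$ of the $k_0$-variety $G$. Let $\kappa$ be the residue field of $w$. By (A1), there is a unique prime divisor $v$ of $X$ over $w$. Both $u$ and $v$ have ramification index one over $w$, and their residue fields $\kappa(X_{\kappa})$ and $\kappa(Y_{\kappa})$ are regular extensions of $\kappa$. Hence the Galois and inertia groups of $E_w$, $k_v$ and $k(G)_u$ have the same images in $\mathrm{GL}(\Lambda)$.

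We will transfer information from $v$ to $u$ by means of the morphism of smooth $\cO_w$-schemes
\begin{equation}\label{E:graph}
(X\times_G\mathrm{Spec}\:\cO_w)^{\mathrm{sm}}\longrightarrow X\times_{k_0}\mathrm{Spec}\:\cO_w,
\end{equation}
where ``sm'' denotes the smooth locus. The completed local rings at the generic points of the two special fibers are $\cO_v$ and $\cO_u$.

An extension of $w$ to $\kb(\widetilde{G})$ is given by a prime divisor $Z$ of $\widetilde{G}$. If $\alpha(\gamma_2)$ reduces to $1$ at the corresponding extension of $v$, then by (\ref{E:roots}) we have $Z=Z_{\chi,\zeta}$ for a root of unity $\zeta$. In that case $w$ is cyclotomic, and $Z$ determines $\pm\alpha$. So Lemmas \ref{L:integral} and \ref{L:local}(2) show that $(G_2,T_2)$ satisfies $(*_{\Psi})$ at $v$, where either $\Psi=\emptyset$, or $\Psi=\{\pm\alpha\}$ and $Z\in\mathscr{Z}$. The set $\Psi$ is also small over $E_w$ and $k(G)_u$. By Lemma \ref{L:local}(1), it is enough to prove that $(H,T')$ satisfies $(*_{\Psi})$ at $u$.

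Using (\ref{E:family}), consider the class
$$
\omega=\omega_{\Psi}(H_0,T')+\partial_{\Psi}(\eta)\in H^1(X_{\kappa},A),\qquad A=\Lambda/\Z\Psi^{\vee}.
$$
By (\ref{E:twist}) and functoriality along (\ref{E:graph}), its restrictions to the generic points of $X_{\kappa}$ and $Y_{\kappa}$ are $\omega_{\Psi}(H,T')$ and $\omega_{\Psi}(G_2,T_2)=0$, respectively. But the map
\begin{equation}\label{E:inj}
H^1(X_{\kappa},A)\longrightarrow H^1(\kappa(Y_{\kappa}),A)
\end{equation}
is injective. Indeed, if $\Psi=\emptyset$, then $A$ is torsion-free, so the source equals $H^1(\kappa,A)$, and we use the fact that $Y_{\kappa}$ is geometrically integral. If $\Psi\neq\emptyset$, we use Proposition \ref{P:compare}(3). Thus $\omega=0$, which completes the argument for $\Psi=\emptyset$.

Let $\Psi=\{\pm\alpha\}$. The corresponding subgroup of type $\textsf{A}_1$ in ${}_{\eta}H_0$ defines a class $Q\in\Br(X\times_{k_0}E_w)$. We know that $Q$ vanishes over $k_v$, and we must show that it vanishes over $k(G)_u$. Its residue in $H^1(X_{\kappa},\Z/2\Z)$ vanishes at the generic point of $Y_{\kappa}$, so it is zero by Proposition \ref{P:compare}(3). Hence $Q$ extends to $X\times_{k_0}\mathrm{Spec}\:\cO_w$. Its restriction $\overline{Q}\in\Br(X_{\kappa})$ vanishes at the generic point of the smooth variety $Y_{\kappa}$, and therefore on $Y_{\kappa}$.

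Next, $Q$ is split by the extension of $E_w$ over which $\alpha$ is defined, since there the subgroup of type $\textsf{A}_1$ has a split maximal torus. The residue field of this extension is contained in $\tk=\kb(Z)$. As the Brauer group of a regular integral scheme injects into that of its function field, it follows that $\overline{Q}$ vanishes on $X_{\tk}$. Proposition \ref{P:compare}(2) now gives $\overline{Q}=0$, and by Hensel's Lemma, $Q$ vanishes over $k(G)_u$.
\end{proof}

Combining (\ref{E:fiber}) with Propositions \ref{P:good} and \ref{P:constant}, and recalling that $\gamma\in RG(k)$, we obtain
\begin{equation}\label{E:all}
\mathscr{H}_r\simeq G_2\times_kL\quad\text{for every extension } L/k\text{ and every } r\in U(L)\cap RG(L).
\end{equation}

\vskip1mm

\noindent {\it Proof of Theorem \ref{T:tori}.} Let $S$ be a maximal $L$-torus of $G_L$. The elements $hs^Nh^{-1}$ with $h\in G(L)$ and $s\in S(L)$ lie in $RG(L)$ and are Zariski-dense in $G$. Choose one of them, say $r$, in $U(L)$. The maximal torus $T'_r$ of $\mathscr{H}_r$ is isogenous to the centralizer $hSh^{-1}$ of $r$. By (\ref{E:all}), the group $G_2\times_kL$ thus has a maximal torus isogenous to $S$. In the simply laced case, this torus is isomorphic to the image of $S$ in $G_1$.

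The subgroup $\Gamma_2$ has trace field $k$, and $\dim G_2=\dim G_1$. So we can interchange the roles of the two groups, which gives the first assertion. In the simply laced case, $G_2$ is an inner twist of $G_1$ by (PR2), and the second assertion follows. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Corollary \ref{C:unique}.} By Theorem \ref{T:tori}, all members of $\wc(\Gamma_1)$ have the same $L$-rank, for every extension $L/k$. An adjoint group of type $\textsf{A}_1$ or $\textsf{B}_{\ell}$ is the special orthogonal group of an odd-dimensional quadratic form, and its rank is the Witt index. By Izhboldin's theorem \cite{Izhb}, two forms of the same odd dimension that have the same Witt index over all extensions are similar. Groups of type $\textsf{G}_2$ correspond to $3$-fold Pfister forms, and these are determined by their splitting fields \cite[Ch. X, Corollary 4.10]{Lam}. This proves (1). Assertion (2) follows in the same way from (PR2) and Amitsur's theorem \cite{Amit}. \hfill $\Box$

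\section{Proof of Theorem \ref{T:finite} and the application to hyperbolic manifolds}\label{S:finite}

The classes $\eta$ constructed above may ramify along cyclotomic divisors that depend on $\Gamma_2$, so they need not lie in a finite set. We remove this dependence by passing to the identity element of $G$.

\vskip1mm

\noindent {\bf \ref{S:finite}.1. Proof of Theorem \ref{T:finite}.} In view of Corollary \ref{C:unique}(1), we only need to count the groups $G_2\in\wc(\Gamma_1)$ of type different from $\textsf{A}_1$ and $\textsf{B}_{\ell}$ $(\ell\geq 2)$. For each of them, carry out the construction of \S\ref{S:tori}.3. It suffices to count those that lead to a fixed pair $(T',\Phi')$, and for these we use the same $H_0$. By Klyachko's theorem (see \cite[Theorem 4.1 and Corollary 4.2]{CRR}),
\begin{equation}\label{E:Kl}
H^1(\Theta,\Lambda)=0\quad\text{whenever}\quad W\subset\Theta\subset\mathrm{Aut}(\Phi').
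\end{equation}

Blow up $G_k$ at the identity. Let $P$ be the open subset of the exceptional divisor $\mathbb{P}(\mathrm{Lie}\:G)$ formed by the regular semisimple lines, and let $G^{\mathrm{rs}}\subset G_k$ be the regular semisimple locus. The leading term at $1$ of the discriminant of $G$ is the discriminant of $\mathrm{Lie}\:G$, so $O=G^{\mathrm{rs}}\cup P$ is open in the blow-up. For regular semisimple $y\in\mathrm{Lie}\:G$ and a formal parameter $t$, the element $\exp(ty)$ has the same centralizer as $y$. Hence $T$ extends to a torus over $O$, whose restriction to $P$ is the family of centralizers, and $T'$ extends as well. The splitting cover $\widetilde{P}\to P_{\bar{k}}$ of these tori is connected with Galois group $W$, and $\widetilde{P}$ is a rational variety.

Fix one of our groups, and let $\eta_0$ be its class. For any other group $G_2$, with class $\eta$, consider
$$
\theta=\eta-\eta_0\in H^1(k(G),T').
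$$
By Proposition \ref{P:good} and (\ref{E:twist}), the residue of $\theta$ vanishes at all prime divisors of $G^{\mathrm{rs}}$ except finitely many cyclotomic ones. These do not pass through $1$. Indeed, $1\in\pi(Z_{\chi,\zeta})$ forces $\zeta=1$, and then the divisor is disjoint from $G^{\mathrm{rs}}$. The residue of $\theta$ along $P$ vanishes by (\ref{E:Kl}). So by (\ref{E:purity}), $\theta$ extends to an open neighborhood of $P$ in $O$. Restricting it to $P$, we obtain an element $\bar{\theta}$ of the group
$$
\mathscr{I}=\mathrm{Im}\bigl(H^1(P,T')\to H^1(k(P),T')\bigr).
$$

We claim that $\bar{\theta}$ determines $G_2$. Let $K\simeq k(P)(\!(t)\!)$ be the completion of $k(G)$ along $P$. By Hensel's Lemma, $\bar{\theta}$ determines the image of $\theta$ in $H^1(K,T')$, and hence the group $H_K=\mathscr{H}_{\bg}$, where now $\bg\in U(K)$. The point $\bg$ reduces to $1$, so it is the $N$th power of the semisimple element $\exp(N^{-1}\log\bg)$. Thus $\bg\in RG(K)$, and (\ref{E:all}) gives $H_K\simeq G_2\times_kK$. Since $P$ is rational over $k$, the latter group determines $G_2$ by specialization.

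It remains to bound $|\mathscr{I}|$. This group is annihilated by $N$, so it is enough to bound the number of generators of $H^1(P,T')$. We have an exact sequence
$$
0\to H^1(k,T'(P_{\bar{k}}))\to H^1(P,T')\to H^1(P_{\bar{k}},T').
$$
The groups $\cO(\widetilde{P})^{\times}/\bar{k}^{\times}$ and $\Pic\:\widetilde{P}$ are finitely generated and depend only on the type of $G$. The Hochschild--Serre sequence for $\widetilde{P}\to P_{\bar{k}}$ therefore bounds the number of generators of $H^1(P_{\bar{k}},T')$ in terms of the type.

Next, $(\Lambda\otimes\bar{k}^{\times})^W\simeq H^1(W,\Lambda)=0$ by (\ref{E:Kl}). So $T'(P_{\bar{k}})=(\Lambda\otimes\cO(\widetilde{P})^{\times})^W$ embeds in $\Lambda\otimes(\cO(\widetilde{P})^{\times}/\bar{k}^{\times})$, and is a lattice whose rank is bounded in terms of the type. The first Galois cohomology group of a lattice of rank $d$ is a finite subquotient of $(\Q/\Z)^d$, and hence is generated by $d$ elements. This completes the proof. \hfill $\Box$

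\vskip2mm

\noindent {\bf \ref{S:finite}.2. Proof of Corollary \ref{C:hyp}.} The group $\mathrm{PSO}(n,1)$ is absolutely simple of dimension $n(n+1)/2$. A semisimple element $\sigma$ of infinite order in the discrete group $\Gamma_i$ is loxodromic. If $\lambda$ is its translation length, then $e^{\lambda}$ is an eigenvalue of $\mathrm{Ad}\:\sigma$. As in \cite{PR-WC}, length-commensurability therefore implies that the $\Gamma_i$ are pairwise weakly commensurable. The numbers $e^{\lambda}$ are algebraic over their common trace field, so this field satisfies (\ref{E:trdeg}), and Theorem \ref{T:finite} applies. For even $n$, all the hulls are of type $\textsf{A}_1$ or $\textsf{B}_{n/2}$, and we use Corollary \ref{C:unique}(1). \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Amit} S.A.~Amitsur, {\it Generic splitting fields of central simple algebras}, Ann. of Math. {\bf 62} (1955), 8--43.

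\bibitem{BHS} C.~Balwe, A.~Hogadi, A.~Sawant, {\it Strong $\mathbb{A}^1$-invariance of $\mathbb{A}^1$-connected components of reductive algebraic groups}, arXiv:2205.07527.

\bibitem{BT} A.~Borel, J.~Tits, {\it Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES {\bf 41} (1972), 253--276.

\bibitem{CRR-Spinor} V.I.~Chernousov, A.S.~Rapinchuk, I.A.~Rapinchuk, {\it Spinor groups with good reduction}, Compos. Math. {\bf 155} (2019), 484--527.

\bibitem{CRR} V.I.~Chernousov, A.S.~Rapinchuk, I.A.~Rapinchuk, {\it Simple algebraic groups with the same maximal tori, weakly commensurable Zariski-dense subgroups, and good reduction}, arXiv:2112.04315.

\bibitem{Hodge2} P.~Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{Weil2} P.~Deligne, {\it La conjecture de Weil, II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem{EKW} E.~Elmanto, G.~Kulkarni, M.~Wendt, {\it $\mathbb{A}^1$-connected components of classifying spaces and purity for torsors}, arXiv:2104.06273.

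\bibitem{Gille} P.~Gille, {\it Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. {\bf 19} (2004), 213--230.

\bibitem{Gluck} D.~Gluck, {\it Sharper character value estimates for groups of Lie type}, J. Algebra {\bf 174} (1995), 229--266.

\bibitem{GV} W.T.~Gowers, E.~Viola, {\it Interleaved group products}, SIAM J. Comput. {\bf 48} (2019), 554--580.

\bibitem{Izhb} O.T.~Izhboldin, {\it Motivic equivalence of quadratic forms}, Doc. Math. {\bf 3} (1998), 341--351.

\bibitem{KP} T.~Kaletha, G.~Prasad, {\it Bruhat--Tits Theory: A New Approach}, Cambridge Univ. Press, 2023.

\bibitem{Lam} T.Y.~Lam, {\it Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem{LST} M.~Larsen, A.~Shalev, P.H.~Tiep, {\it Probabilistic Waring problems for finite simple groups}, Ann. of Math. {\bf 190} (2019), 561--608.

\bibitem{Nori} M.V.~Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

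\bibitem{PR-WC} G.~Prasad, A.S.~Rapinchuk, {\it Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES {\bf 109} (2009), 113--184.

\bibitem{PR-Appl} G.~Prasad, A.S.~Rapinchuk, {\it Weakly commensurable groups, with applications to differential geometry}, arXiv:1307.1479.

\bibitem{PR-Open} G.~Prasad, A.S.~Rapinchuk, {\it Generic elements of a Zariski-dense subgroup form an open subset}, Trans. Moscow Math. Soc. {\bf 78} (2017), 299--314.

\bibitem{Rag} M.S.~Raghunathan, {\it Tori in quasi-split groups}, J. Ramanujan Math. Soc. {\bf 19} (2004), 281--287.

\bibitem{RagRam} M.S.~Raghunathan, A.~Ramanathan, {\it Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. {\bf 93} (1984), 137--145.

\bibitem{R-ICM} A.S.~Rapinchuk, {\it Towards the eigenvalue rigidity of Zariski-dense subgroups}, Proc. ICM Seoul 2014, Vol. II, 247--269.

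\bibitem{RR-survey} A.S.~Rapinchuk, I.A.~Rapinchuk, {\it Linear algebraic groups with good reduction}, Res. Math. Sci. {\bf 7} (2020), article 28.

\bibitem{IR} I.A.~Rapinchuk, {\it Simple algebraic groups with good reduction, the genus problem, and unramified cohomology}, arXiv:2611.11631.

\bibitem{Tits-free} J.~Tits, {\it Free subgroups in linear groups}, J. Algebra {\bf 20} (1972), 250--270.

\bibitem{Tits-Corv} J.~Tits, {\it Reductive groups over local fields}, Proc. Sympos. Pure Math. {\bf 33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Vinberg} E.B.~Vinberg, {\it Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. {\bf 5} (1971), 45--55.

\end{thebibliography}

\end{document}
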